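\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{url}
\usepackage[T1]{fontenc}

\def\Z{\ensuremath{\mathbb Z}}
\def\Sc{\mathop{\rm Sc}}
\def\Ot{\widetilde O}
\let\eps\varepsilon
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Lattice Dimension in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a randomized algorithm that, from the adjacency lists of an $n$-vertex partial cube, finds an isometric embedding into an integer lattice of minimum dimension in time $n^{1+o(1)}$. It takes $n\log^{O(1)}n$ time to reduce the problem to one maximum matching instance of size $n\log^{O(1)}n$, which it solves with a recent almost-linear matching algorithm.
\end{abstract}

\section{Introduction}

The {\em lattice dimension} of a graph is the least $d$ for which its vertices can be placed in $\Z^d$ so that graph distance becomes $L_1$ distance. It is finite precisely for the {\em partial cubes}, the isometric subgraphs of hypercubes. Eppstein~\cite{Epp05} expressed it in terms of a maximum matching in an auxiliary graph, the {\em semicube graph}. He deduced that an optimal embedding of a partial cube with $n$ vertices, $m$ edges, and $\tau$ hypercube coordinates can be found in time $O(mn+n\tau^2)$, which is cubic in the worst case. How quickly can this be done?

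Quadratic time is a natural barrier: already for a star, the hypercube embedding has $\Theta(n^2)$ bits and the semicube graph has $\Theta(n^2)$ edges. We show that neither has to be written out. Given only the partial cube, we reduce the problem in time $\Ot(n)$ to maximum matching in a graph of size $\Ot(n)$; throughout, $\Ot$ hides a fixed power of $\log n$. With the matching algorithm of~\cite{OAI26}, the total time is $n^{1+o(1)}$, which is optimal up to the $o(1)$ in the exponent. With the classical algorithm of~\cite{MV80} it is $\Ot(n^{3/2})$.

\section{Related Work}

Two of the three steps in Eppstein's algorithm have since been accelerated. The hypercube embedding, whose theory is due to Djokovi\'c~\cite{Djo73}, can be found and verified in time $O(n^2)$~\cite{Epp11}. Maximum matchings in general graphs can be found in matrix multiplication time~\cite{MS04} and, by two 2026 preprints, in time almost quadratic in the number of vertices~\cite{LLZ26} and almost linear in the size of the graph~\cite{OAI26}. For the subclass of median graphs, the edges can be labeled by their hypercube coordinates in near-linear~\cite{HIK99} and even linear time~\cite{BCCV}, and Cheng~\cite{Che12} gave order-theoretic algorithms for the lattice dimension. For general partial cubes we know of no earlier $O(n^{2-\eps})$ bound, either for the lattice dimension or for the edge labeling.

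Our structural arguments concern pairs of crossing coordinates, studied by Klav\v zar and Mulder~\cite{KM02}. The link between coordinates and convex cycles in Lemma~\ref{lem:cell} is known; see Chepoi, Knauer, and Marc~\cite{CKM}. The pencils defined below play the role of the rank-two flats of a hyperplane arrangement, and Knauer and Marc~\cite{KnM} use a corresponding equivalence relation for partial cubes with well-embedded zone graphs. Our main structural lemma limits the ways in which long convex cycles can interact. An earlier result of this kind is Marc's theorem that partial cubes of girth greater than six have a vertex of degree at most two~\cite{Mar}. The proof of our lemma uses random sampling in the spirit of Clarkson and Shor~\cite{CS89}.

We also borrow several algorithmic tools. One breadth-first search handles all coordinates incident to a vertex, as in~\cite{Epp11}. Vectors are stored in hashed persistent trees, as by Duraj, Konieczny, and Pot\k{e}pa~\cite{DKP}, and sorted under a random order of their coordinates, as by Charikar~\cite{Cha02}. Dyadic intervals convert orderings into biclique covers; see Cardinal, McCarty, and Yuditsky~\cite{CMY26}. The use of biclique covers for matching goes back to Feder and Motwani~\cite{FM95} (see also~\cite{GK04,CCCK24}), and rearrangeable networks are used to sparsify matching instances in~\cite{OAI26}.

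\section{Semicubes, Zones, and Pencils}

Let $G$ be a partial cube with $n\ge2$ vertices and $m$ edges. We identify its vertices with vectors in $\{0,1\}^\tau$, so that graph distance equals Hamming distance and no coordinate is constant. Then $\tau<n$ and $m\le n\log_2n$~\cite{Epp11}. The {\em semicubes} are the sets $S_{a,\chi}=\{v\in V(G)\mid v_a=\chi\}$. They are the vertices of the {\em semicube graph} $\Sc(G)$, in which two semicubes are adjacent if they intersect and their union is $V(G)$. We use the following result as a black box.

\begin{lemma}[Eppstein~\cite{Epp05}]\label{lem:epp}
Let $M$ be a maximum matching in $\Sc(G)$. Then $G$ has lattice dimension $d=\tau-|M|$. Together with the pairs of complementary semicubes, $M$ forms $d$ disjoint paths. An isometry $\lambda:G\to\Z^d$ is obtained by letting $\lambda_i(v)$ count the semicubes, among the first, third, fifth, \dots\ on the $i$th path, that do not contain $v$.
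\end{lemma}

An {\em $a$-edge} is an edge whose ends differ in coordinate $a$. The {\em zone} $Z_a$ is the set of $a$-edges, each regarded as a vector indexed by the other coordinates. A {\em face} is a nonempty set of vertices obtained by fixing the values of some coordinates; the {\em coordinates of} a face are those that vary on it. A shortest path changes each coordinate at most once. Consequently every face induces a partial cube, and
\begin{equation}\label{eq:edge}
\text{every face on which $a$ varies contains an $a$-edge.}
\end{equation}
For the same reason, the projection of $G$ onto a subset of its coordinates is a partial cube, and each of its edges is the projection of an edge of $G$.

Two coordinates $a,b$ {\em cross} if all four pairs of values occur. By~(\ref{eq:edge}), this holds exactly when $b$ varies on $Z_a$. For coordinates $b,c$ that cross $a$, write $b\sim_a c$ if $b$ and $c$ are either equal throughout $Z_a$ or complementary throughout $Z_a$.

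\begin{lemma}\label{lem:reverse}
Complement the coordinates in an equivalence class of $\sim_a$ as needed to make them equal on $Z_a$. Then they have a unique ordering $b_1,\dots,b_k$ such that $v_{b_1}\ge\dots\ge v_{b_k}$ for all $v\in S_{a,0}$. The same holds for $S_{a,1}$, with the reverse ordering.
\end{lemma}

\begin{proof}
Consider two coordinates of the class. Each semicube of $a$ is connected and contains the value pairs $00$ and $11$, so it contains $01$ or $10$. By~(\ref{eq:edge}), neither of these occurs in both semicubes. Hence each semicube contains exactly one of them, and they contain different ones.
\end{proof}

In particular, a partial cube in which some zone consists of two complementary vectors is a cycle: the two semicubes are paths, joined at their ends.

For distinct $a,b,c$, it follows that $b\sim_ac$ if and only if the projection onto $\{a,b,c\}$ is a cube with two opposite vertices removed. This condition is symmetric in $a,b,c$. For crossing $a,b$, define the {\em pencil} $P(a,b)$ to consist of $a$ and the $\sim_a$-class of $b$. The symmetry gives $P(a,b)=P(b,a)$, and by definition $P(a,c)=P(a,b)$ for every $c\ne a$ in $P(a,b)$. Thus a pencil is determined by any two of its members. Every crossing pair lies in exactly one pencil, and two distinct pencils share at most one coordinate.

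A {\em cell} is a face that induces a cycle. A cell with $k$ coordinates has $2k$ edges, and opposite edges have the same coordinate. Its coordinates therefore have a cyclic order, and after complementing some of them its vertices become $1^i0^{k-i}$ and $0^i1^{k-i}$. We call $k-1$ the {\em width} of the cell; for each of its coordinates $a$, this is the distance between its two $a$-edges. These two edges differ in all other coordinates of the cell, so a cell that has two coordinates of a pencil has all of them.

\begin{lemma}\label{lem:cell}
If two $a$-edges at distance $L$ differ in $b$, then $a$ and $b$ are coordinates of a cell of width at most $L$.
\end{lemma}

\begin{proof}
Choose a closest pair of $a$-edges that differ in $b$, and take the smallest face containing both. A third $a$-edge in this face would form a closer such pair with one of them. So the zone of $a$ in this face consists of two complementary vectors, and the face is a cycle.
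\end{proof}

Order the cells by width, breaking ties arbitrarily. The {\em home} of a pencil is the first cell that has all of its coordinates, and the {\em width} of the pencil is the width of its home.

\section{Counting Pencils}

A cell can be the home of many pencils. However, they cannot interleave.

\begin{lemma}\label{lem:alternate}
Let $P$ and $Q$ be pencils with the same home $C$. Suppose that $a_1,a_2,a_3,a_4$ are distinct coordinates, in this cyclic order on $C$, with $a_1,a_3\in P$ and $a_2,a_4\in Q$. Then $P=Q$.
\end{lemma}

\begin{proof}
Call the projection of a vertex onto $(a_1,a_2,a_3,a_4)$ its {\em pattern}. We may assume that the patterns on $C$ are
$$0000,\ 1000,\ 1100,\ 1110,\ 1111,\ 0111,\ 0011,\ 0001.$$
Call a vertex {\em bad} if its pattern is not in this list. If there is no bad vertex, then the projection onto any three of the four coordinates is a cube with two opposite vertices removed, and $P=Q$.

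Otherwise, choose a bad vertex $u$ that differs from $C$ in as few as possible of the coordinates that are constant on $C$. Let $H$ be the face of vertices that agree with $u$ in all coordinates constant on $C$. A shortest path from a bad vertex of $H$ to a vertex of $C$ stays in $H$ up to and including its first vertex that is not bad. Indeed, by leaving $H$ earlier it would reach a better choice of $u$.

The map $(x_1,x_2,x_3,x_4)\mapsto(1-x_4,x_1,x_2,x_3)$ preserves the list, interchanges the two pairs of coordinates, and is transitive on the eight bad patterns. So we may assume that $u$ has pattern $0100$. Paths from $u$ to $C$ show that the patterns $0000$ and $1100$ occur in $H$. A path to the pattern $0111$ gives a bad vertex $u'\in H$ with pattern $0110$ or $0101$. In the first case, a path from $u'$ shows that $1110$ occurs in $H$, so $a_1$ and $a_3$ cross in $H$. In the second case $0001$ occurs in $H$, so $a_2$ and $a_4$ cross in $H$.

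By Lemma~\ref{lem:cell}, $H$ contains a cell $C'$ that has all coordinates of $P$ or all coordinates of $Q$. Its width is at least that of the home $C$, while every coordinate of $H$ is a coordinate of $C$. Hence $C'$, $H$, and $C$ have the same coordinates, and $H=C'$. The patterns of $H$ must then induce a cycle. But $0100$ has three neighbors among them, a contradiction.
\end{proof}

For $L\ge0$, let $c_a(L)$ be the number of components of the graph on $Z_a$ that links every two $a$-edges at distance at most $L$. Thus $c_a(0)=|Z_a|$. The {\em total size} of a family of pencils is the sum of their cardinalities.

\begin{lemma}\label{lem:count}
The total size of a family of pencils with a common home is at most four times the size of their union. The total size of the pencils of width greater than $L$ is at most $4\sum_a(c_a(L)-1)$. In particular, the total size of all pencils is at most $4m$.
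\end{lemma}

\begin{proof}
Place the $q$ coordinates of the union on a circle in their cyclic order, and draw the boundary of the convex hull of each pencil. A pencil of size $k$ supplies at least $k/2$ chords. The chords are distinct, and by Lemma~\ref{lem:alternate} no two cross. They form an outerplanar graph, so there are at most $2q$ of them. This proves the first claim.

For the second, it now suffices to show that at most $c_a(L)-1$ cells of width greater than $L$ are homes of pencils containing $a$. Start with the graph defining $c_a(L)$, go through these cells in order, and link the two $a$-edges of each. When the home of $P(a,b)$ is reached, the new link joins two $a$-edges that differ in $b$. No link already present does so, by Lemma~\ref{lem:cell} and the definition of a home. Hence each new link merges two components. Taking $L=0$ gives the last claim.
\end{proof}

Fix a vertex $o$ as a root. The {\em depth} of $a$ in a pencil $P\ni a$ is the minimum, over all $a$-edges, of the number of coordinates of $P\setminus\{a\}$ in which the edge differs from $o$. The projection of $G$ onto $P$ is a cycle, so for each integer $j\ge0$,
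\begin{equation}\label{eq:shallow}
\text{at most $2j$ members of a pencil have depth less than $j$.}
\end{equation}
Let $x(a,P)$ be the number of coordinates outside $P$ that cross $a$.

\begin{lemma}\label{lem:deep}
Suppose that $G$ has diameter at most $\Delta$, and let $j$ be a positive integer with $j^2\ge4\Delta$. Then the sum of $x(a,P)$, over all pairs such that $a$ has depth at least $j$ in $P$, is at most $16\Delta m/j$.
\end{lemma}

\begin{proof}
Fix a pencil $Q$ with home $C$, and let $U$ be the set of coordinates in which some vertex of $C$ differs from $o$. As $C$ has at most $\Delta$ coordinates, $|U|\le2\Delta$. Suppose that a pencil $P\ne Q$ meets $Q$ in a coordinate $a$ of depth at least $j$ in $P$. An $a$-edge of $C$ then shows that $|P\cap U|\ge j$. If there were $q=\lceil4\Delta/j\rceil\le j$ such pencils, then, as any two share at most one coordinate, we would have
$$|U|\ge qj-\binom q2>qj/2\ge2\Delta.$$
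So there are at most $4\Delta/j$ of them. For each, the members of $Q$ contribute $|Q|-1$ to $x(a,P)$. Summing over $Q$ and applying Lemma~\ref{lem:count} gives the bound.
\end{proof}

\section{From Pencils to Clusters}

We next show that at least half of the zones can be divided into at most two tight clusters. Two clusters are needed, as a long cycle shows. The proof cuts $G$ at random into faces of small diameter, where Lemma~\ref{lem:deep} is effective. This process is used only in the analysis.

Let each coordinate be {\em cut} at an independent, exponentially distributed time of mean one. The {\em pieces} at time $t$ are the faces obtained by fixing the values of all coordinates cut so far. We treat each piece as a partial cube in its own right, rooted at its lexicographically first vertex, with its own pencils, homes, and depths. The pieces together have at most $m$ edges.

A {\em fragment} of $a$ is the set of $a$-edges in one piece, provided it is nonempty. When a coordinate $h$ is cut, its own fragments disappear, each fragment on which $h$ varies {\em splits} in two, and the other fragments are unchanged. We say that a fragment of $a$ splits {\em along} the pencil $P(a,h)$ of its piece. Thus, for each pencil $P$ of a piece, the fragment of each member of $P$ splits along $P$ at rate $|P|-1$. Define
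$$\phi(t)=\tau+\mathbb E[\text{number of splits up to time $t$}].$$
This function is nondecreasing, is at most $m$, and bounds the expected number of fragments at time $t$.

Put $g=9\ln n$, and call a piece {\em regular} at time $t$ if its diameter is at most $g/t$. Two vertices at distance $D$ stay in one piece until time $g/D$ with probability $n^{-9}$. Hence, with probability at least $1-n^{-7}$, all pieces are regular at all times.

Similarly, let $L\ge g$, condition on the state at time $t$, and let $a$ be uncut. With probability at least $\exp(-1)-n^{-7}>1/3$, at time $t+g/L$ the coordinate $a$ is still uncut and all pieces have diameter at most $L$. Writing $c_a^F$ for $c_a$ computed in a piece $F$ at time $t$, we conclude that
\begin{equation}\label{eq:separate}
\Pr\Bigl[\text{$a$ has at least $\sum\nolimits_Fc_a^F(L)$ fragments at time $t+g/L$}\Bigr]\ge\frac13.
\end{equation}

\begin{lemma}\label{lem:small}
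Let $0<\gamma\le1$, $k\ge2$, and $t\le\gamma/k$. The expected total size of the pencils of size at least $k$, over all pieces at time $t$, is
$$O\Bigl(\phi\bigl(2g\gamma/k\bigr)+\frac{mg}{\gamma k}\Bigr),$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count} we may assume that $256g/\gamma\le k\le n$. Put $L=k/\gamma$, so that $L\ge g$ and $t\le1/L$. By Lemma~\ref{lem:count} and~(\ref{eq:separate}), the pencils of width greater than $L$ have expected total size at most $12\phi(2g/L)$.

Now let $P$ have size at least $k$ and width at most $L$. Say that $P$ {\em survives} if no coordinate of its home is cut by time $s=t+1/L$. This has probability at least $\exp(-2)$, so it suffices to bound the expected total size of the survivors. The home of a survivor $P$ lies in a single piece at time $s$, and $P$ is contained in a pencil $P'$ of that piece. If two survivors give the same piece and the same $P'$, then the home of each has all coordinates of $P'$, and so their homes coincide. By Lemma~\ref{lem:count}, the total size of the survivors is therefore at most four times that of the pencils of size at least $k$ at time $s$.

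Let $j=\lfloor k/4\rfloor$. By~(\ref{eq:shallow}), we lose at most another factor of two by counting only the pairs $(a,P')$ at time $s$ for which $|P'|\ge k$ and $a$ has depth at least $j$ in $P'$. The pairs in which $P'$ is the only pencil of its piece that contains $a$ and has size at least $k$ number at most one per fragment. They contribute at most $\phi(s)\le\phi(2g/L)$ in expectation.

Every other pair has $x(a,P')\ge k-1$. Regular pieces have diameter at most $gL$, and $j^2\ge k^2/64\ge4gL$. By Lemma~\ref{lem:deep}, the number of these pairs in regular pieces is at most
$$\frac{16gLm}{j(k-1)}=O\Bigl(\frac{mg}{\gamma k}\Bigr).$$
Irregular pieces contribute at most $4mn^{-7}$ in expectation, which is within the same bound.
\end{proof}

We write $y_+$ for $\max(y,0)$.

\begin{lemma}\label{lem:components}
For every $L\ge1$,
$$\sum_a(c_a(L)-2)_+\le\frac\tau8+O\Bigl(\frac{m\log^6n}{L}\Bigr).$$
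\end{lemma}

\begin{proof}
Let $\eps<1$ be a positive absolute constant, to be chosen below. Until it is chosen, implied constants do not depend on it. We may assume that $n\ge1/\eps$, since the sum is at most $m$ and vanishes for $L\ge n$. Set
$$\gamma=\frac{\eps}{g^2},\qquad \delta=\eps\gamma,\qquad K=\Bigl(\frac g\eps\Bigr)^5,\qquad
\rho=\sup_{t\ge0}\frac{\phi(t)}{\tau+Kmt},$$
so that $1\le\rho<\infty$.

Every split of a fragment of $a$, except the first, is the {\em child} of the split that created that fragment. A split has at most two children. Let $\sigma(T)$ be the expected number of children that occur by time $T$. We claim that
\begin{equation}\label{eq:claim}
\sigma(T)=O\bigl(\eps\rho\,(\tau+KmT)\bigr)\qquad\text{for all }T\ge0.
\end{equation}
If $T\ge\delta^2/(4g)$, this holds because $\sigma(T)\le m\le4\eps KmT$. So let $T<\delta^2/(4g)$. For $0<t\le T$ put $j(t)=\lceil\delta/t\rceil$; then $j(t)\le2\delta/t$ and $j(t)^2\ge4g/t$. Consider a split at time $t\le T$ of a fragment of $a$ along a pencil $P$, and assign it to the first of the following four cases that applies. In the first three cases we bound the number of splits, and hence of their children. In the last we bound the children directly.

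\smallskip\noindent{\em The piece is irregular.}
The expected number of these splits is at most $mn^{-7}\le\eps\tau$.

\smallskip\noindent{\em The pencil has size less than $\gamma/t$.}
Group the sizes into ranges $[k,2k)$, where $k\le\min(n,\gamma/t)$ is a power of two. There are at most $g$ ranges. The pencils in one range produce splits at a rate of at most $2k$ times their total size. By Lemma~\ref{lem:small} and the definition of $\rho$, the expected rate of all these splits is
$$O\bigl(\rho\tau\min(n,\gamma/t)+\rho Kmg^2\gamma+mg^2/\gamma\bigr).$$
We have $\int_0^\gamma\min(n,\gamma/t)\,dt=\gamma(1+\ln n)\le\eps$, as well as $g^2\gamma=\eps$ and $g^2/\gamma\le\eps K$. As $T\le\gamma$, the integral of the rate over $[0,T]$ is within the bound~(\ref{eq:claim}).

\smallskip\noindent{\em The depth of $a$ in $P$ is less than $j(t)$.}
Here $|P|\ge\gamma/t$, so by~(\ref{eq:shallow}) at most $4\delta/t\le4\eps|P|$ members of $P$ have such a depth. All members split along $P$ at the same rate. The expected number of these splits is thus at most $4\eps\phi(T)$, again within~(\ref{eq:claim}).

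\smallskip\noindent{\em All other splits.}
The piece is regular, so the given fragment splits along $P$ at rate less than $|P|\le g/t$. No member of $P\setminus\{a\}$ varies on either of the two new fragments. At most $x(a,P)$ coordinates vary on each, so the split has at most $2T\,x(a,P)$ children by time $T$ in expectation. Moreover $t\ge\delta/n$, since depths are less than $n$. By Lemma~\ref{lem:deep}, the expected number of children of all these splits is at most
$$\int_{\delta/n}^{\delta}\frac gt\cdot2T\cdot\frac{16(g/t)m}{\delta/t}\,dt
=\frac{32g^2mT\ln n}{\delta}=O(\eps KmT).$$

This proves~(\ref{eq:claim}). Now choose $\eps$ so small that $\sigma(T)\le\rho(\tau+KmT)/72$ for all $T$. Since $\phi(T)\le2\tau+\sigma(T)$, we get $\rho\le2+\rho/72$. Hence $\rho<3$ and $\sigma(T)\le(\tau+KmT)/24$.

Finally, a coordinate with $c$ fragments accounts for $(c-2)_+$ children. For $L\ge g$, applying~(\ref{eq:separate}) at time zero gives
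$$\sum_a(c_a(L)-2)_+\le3\sigma(g/L)\le\frac\tau8+\frac{Kmg}{8L}.$$
For $L<g$ the sum is at most $m\le mg/L$.
\end{proof}

The {\em spread} of $a$ is the minimum total Hamming length of a spanning forest on $Z_a$ with at most two trees.

\begin{lemma}\label{lem:spread}
In every partial cube, at least half of the coordinates have spread $O((m/\tau)\log^7n)$.
\end{lemma}

\begin{proof}
Kruskal's algorithm finds an optimal forest with exactly $(c_a(L)-2)_+$ edges longer than $L$. The spread of $a$ is therefore $\sum_{L=0}^n(c_a(L)-2)_+$. Write the bound of Lemma~\ref{lem:components} as $\tau/8+K'm/L$, with $1\le K'=O(\log^6n)$, and let $L_0=\lceil8K'm/\tau\rceil$. At most $\tau/4$ coordinates have $c_a(L_0)\ge3$. For the others only the terms with $L<L_0$ contribute, so their spreads sum to at most $m+K'm+K'm(1+\ln n)$. At most $\tau/4$ of them have spread exceeding $4/\tau$ times this bound.
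\end{proof}

\section{From Adjacency Lists to Coordinates}

Our algorithms run on a randomized RAM with $\Theta(\log n)$-bit words. ``With high probability'' means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

We store binary vectors of length at most $n$ as follows (compare~\cite{DKP}). Give each coordinate an independent random integer weight from a sufficiently large polynomial range. Represent a vector by a complete binary tree over the coordinates, in which each node records the weighted sum of the entries below it. Copying one root-to-leaf path produces, in time $O(\log n)$, a new vector that differs from a stored one in a single entry. In particular, once the edges of $G$ are labeled by their coordinates, we can store all its vertices in time $\Ot(n)$ by traversing a spanning tree. The same holds for their projections onto any set of coordinates, taken in any order.

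A stored vector, or a sum of two stored vectors, can be read at any position in time $O(\log n)$. For two such vectors, descending into the subtrees whose weighted sums differ lists the differing positions from left to right, in time $O(\log n)$ each. This also compares the vectors lexicographically. An error requires two unequal subvectors to have equal sums. The error-free execution of each algorithm below does not depend on the weights, so a union bound shows that, with high probability, no error occurs within polynomially many steps. We analyze the error-free executions.

\begin{lemma}\label{lem:label}
Given the adjacency lists of a partial cube, we can label every edge by its coordinate in expected time $\Ot(n)$.
\end{lemma}

\begin{proof}
We describe a recursive procedure for a face $F$ with at least two vertices. Run a breadth-first search from each of $O(\log n)$ random vertices of $F$, and choose $r\in F$ to minimize the sum of distances to this sample. For each edge $rv$, the semicube containing $v$ but not $r$ holds at most half of the sample, as otherwise $v$ would be a better choice. There are fewer than $2n$ semicubes, so by Hoeffding's inequality, with high probability each of these has at most $2|F|/3$ vertices.

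Let $h_1,\dots,h_k$ be the coordinates of the edges at $r$. Let $F_i$ be the face of vertices of $F$ that agree with $r$ in $h_1,\dots,h_i$, and let $B_i=F_{i-1}\setminus F_i$. Then $F_0=F$, $F_k=\{r\}$, and $B_i$ and $F_i$ are the two semicubes of $h_i$ in $F_{i-1}$. A vertex differs from $r$ in $h_i$ exactly when some shortest path to it from $r$ begins with the $i$th edge. So one breadth-first search, propagating the least such $i$, finds all the sets $B_i$. If one has more than $2|F|/3$ vertices, we draw a new sample. Otherwise we label each $B_i$ recursively and store its vertices.

For $i=k,\dots,1$ we now extend the labeling, and the stored vectors, from $F_i$ to $F_{i-1}$. The coordinates that vary on both $B_i$ and $F_i$ are those that cross $h_i$ in $F_{i-1}$. Each has one name on each side, and our task is to pair up these names.

List the edges between $B_i$ and $F_i$ in the order in which their ends occur in a preorder traversal of a spanning tree of $B_i$. The distances between consecutive edges sum to at most $2|B_i|$. On each side, list the coordinates in which the ends of consecutive edges differ. This gives each coordinate crossing $h_i$ a nonempty {\em signature}, the set of places in the list at which it changes. Signatures are the same on both sides, and two coordinates have equal signatures exactly when they are equivalent under $\sim_{h_i}$ in $F_{i-1}$. Sorting the signatures therefore pairs up the equivalence classes.

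Within a class, regard each coordinate as having value zero on the first listed edge. By Lemma~\ref{lem:reverse}, the class is linearly ordered on each side, and the two orders are opposite. To compare $b$ with $c$ on one side, read $c$ on any one $b$-edge of that side: the value is $0$ if $v_b\ge v_c$ throughout the side, and $1$ if $v_b\le v_c$. We sort the class on both sides and pair its names in reverse order.

We give new names to $h_i$ and to the remaining coordinates of $B_i$. We then store the new vectors of $B_i$ by entering it along one $h_i$-edge and traversing its spanning tree. Apart from scanning the edges incident to $B_i$, the extension takes time $|B_i|\log^{O(1)}n$. Each of the $O(\log n)$ levels of recursion thus takes expected time $\Ot(n)$.
\end{proof}

\section{From Clusters to Bicliques}

A {\em biclique cover} of a graph is a family of complete bipartite subgraphs that together contain every edge. Its {\em size} is the sum of their numbers of vertices. We construct a small cover of $\Sc(G)$ by arranging coordinates in a sequence along which their relations to the other coordinates change slowly. Distances between vectors in this section count the positions in which they differ.

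\begin{lemma}\label{lem:sort}
Suppose that a list of at most $n$ vectors of length $s\le n$ is covered by $q$ trees, whose nodes are arbitrary vectors and whose edges have total length $W$. Sort the list lexicographically under a uniformly random order of the coordinates. Among the consecutive pairs, discard the $q-1$ whose first differences come earliest. Then the remaining pairs have expected total distance $O(W\log^2n)$.
\end{lemma}

\begin{proof}
Let $Y_j$ count the tree edges whose ends differ within the first $j$ positions, so that $\mathbb E[Y_j]\le jW/s$. The list has at most $q+Y_j$ distinct prefixes of length $j$. Hence at most $Y_j$ of the remaining pairs differ within the first $j$ positions.

Two vectors at distance $D$ agree in the first $j$ positions with probability at most $\exp(-jD/s)$. So, except with probability $n^{-2}$, for every $j$ all pairs from the list that agree in the first $j$ positions are within distance $5(s/j)\ln n$. In that case the total distance is at most
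$$sY_1+\sum_{j}Y_{2j}\cdot5(s/j)\ln n,$$
where $j$ ranges over the powers of two less than $s$. This has expectation $O(W\log^2n)$. The exceptional event contributes at most $ns\cdot n^{-2}\le1$, and nothing if $W=0$.
\end{proof}

Let $A$ be a nonempty set of coordinates. The {\em profile} of $a\in A$ is the vector $p_a\in\{0,1,2\}^A$ with $p_a(b)=1$ if $b=a$ or $b$ crosses $a$, and $p_a(b)=2\chi$ if $b$ has the constant value $\chi$ on $Z_a$.

\begin{lemma}\label{lem:round}
Given the edge labels of $G$ and the set $A$, we can find in expected time $\Ot(n)$ a sequence $a_1,a_2,\dots$ of distinct members of $A$, of expected length at least $|A|/4$, together with its first profile and a list of all changes between consecutive profiles.
\end{lemma}

\begin{proof}
Let $s=|A|$. The projection $G_A$ of $G$ onto $A$ is a partial cube with at most $n$ vertices and $m$ edges. Order $A$ at random and store the projections of all vertices.

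For each $a\in A$, take the end in $S_{a,0}$ of each $a$-edge and sort the projections of these vertices. Let $y_a$ and $z_a$ be the first and last in the sorted list. Unless they are equal, divide the list into two runs at the consecutive pair whose first difference comes earliest. Start listing the differences between consecutive vectors within the runs, and {\em accept} $a$ if there are at most $\beta=C_0(m/s)\log^9n$ in total; abandon $a$ as soon as this number is exceeded. All this takes time $\Ot(n)$. Apply Lemma~\ref{lem:spread} to $G_A$, followed by Lemma~\ref{lem:sort} with $q=2$ and Markov's inequality. For a large enough constant $C_0$, we find that at least $s/2$ coordinates are each accepted with probability at least $1/2$.

For accepted $a$, let $X_a$ consist of $a$ and the listed coordinates, so that $|X_a|\le\beta+1$. Put $u_a=y_a+z_a$. Each coordinate outside $X_a$ is constant on each run. It follows that $p_a$ equals $1$ on $X_a$ and equals $u_a$ elsewhere. It also follows that the coordinates outside $X_a$ that cross $a$, if there are any, lie in a single pencil $P_a\ni a$ of $G_A$.

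We claim that the vectors $u_a$ are covered by one tree of length $\Ot(n)$. The algorithm does not need to find this tree. Begin with a tree of length less than $n$ on the vectors $2v$, $v\in V(G_A)$. Attach each $u_a$ to $p_a$, at cost at most $\beta+1$. If $P_a$ is undefined, attach $p_a$ to $2y_a$, again at cost at most $\beta+1$. For each pencil $P$ that occurs as some $P_a$, choose one such $a$ and attach $p_a$ to $2y_a$, at cost at most $|P|+\beta+1$.

For every other $a'$ with $P_{a'}=P$, attach $p_{a'}$ to $p_a$. Both profiles equal $1$ on $P$. A coordinate outside $P\cup X_a\cup X_{a'}$ crosses neither $a$ nor $a'$, so it is constant on the home of $P$, and both profiles record that constant. This attachment therefore costs at most $2\beta+2$. By Lemma~\ref{lem:count}, the whole tree has length $O(m+s\beta)=\Ot(n)$, as claimed.

Now store the projections again under a new, independent order of $A$, and sort the accepted coordinates by their vectors $u_a$. By Lemma~\ref{lem:sort} with $q=1$, we can list all differences between consecutive vectors in expected time $\Ot(n)$. Consecutive profiles $p_a,p_{a'}$ can differ only at these positions or in $X_a\cup X_{a'}$, and we check each such position directly.
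\end{proof}

\begin{lemma}\label{lem:cover}
Given the edge labels of $G$, we can construct a biclique cover of $\Sc(G)$ in expected time $\Ot(n)$.
\end{lemma}

\begin{proof}
For each semicube $S_{b,\chi}$ choose a vertex $w_{b,\chi}$ outside it. We first verify that
\begin{equation}\label{eq:adjacent}
S_{a,\psi}\text{ is adjacent to }S_{b,\chi}
\quad\Longleftrightarrow\quad
p_a(b)=2\chi\ \text{ and }\ w_{b,\chi}\in S_{a,\psi}.
\end{equation}
Both sides fail if $a=b$. Otherwise, the two semicubes cover $V(G)$ exactly when $S_{b,1-\chi}\subseteq S_{a,\psi}$. As $S_{b,1-\chi}$ is connected, this means that it contains no $a$-edge and that its vertex $w_{b,\chi}$ lies in $S_{a,\psi}$. In that case the two semicubes also intersect, at an end of any $a$-edge. This proves~(\ref{eq:adjacent}).

Number the vertices of $G$ in preorder of a spanning tree. Each tree edge with coordinate $a$ reverses the value of $a$ on one interval of numbers. Thus $S_{a,\psi}$ is a union of $O(|Z_a|)$ {\em vertex intervals}, and we can find these for all semicubes in time $\Ot(n)$.

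Initially let $A$ contain all coordinates, and apply Lemma~\ref{lem:round}. From its output we obtain each set $\{i\mid p_{a_i}(b)=2\chi\}$, for $b\in A$, as a union of intervals. We call them the {\em index intervals} of $S_{b,\chi}$; their expected total number is $\Ot(n)$. Subdividing each interval of either kind into $O(\log n)$ parts, we may assume that all are dyadic, that is, of the form $[k2^r,(k+1)2^r)$.

For dyadic intervals $I$ and $J$, consider the two sets
\begin{align*}
&\{S_{a_i,\psi}\mid i\in I,\text{ and $J$ is a vertex interval of }S_{a_i,\psi}\},\\
&\{S_{b,\chi}\mid w_{b,\chi}\in J,\text{ and $I$ is an index interval of }S_{b,\chi}\}.
\end{align*}
By~(\ref{eq:adjacent}), whenever both are nonempty they are the sides of a biclique of $\Sc(G)$. Moreover, these bicliques cover every edge between a semicube of some $a_i$ and a semicube of some $b\in A$. Each number lies in $O(\log n)$ dyadic intervals of the relevant lengths, so each vertex interval or index interval gives rise to $O(\log n)$ memberships. We generate all memberships and sort them by $(I,J)$, in expected time $\Ot(n)$.

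Finally, remove the coordinates $a_i$ from $A$ and repeat until $A$ is empty. Each round multiplies the expected size of $A$ by at most $3/4$, so the expected number of rounds is $O(\log n)$. Every edge of $\Sc(G)$ is covered in the first round that removes one of its two coordinates.
\end{proof}

\section{From Bicliques to Matchings}

Write $\nu(H)$ for the size of a maximum matching in a graph $H$. A {\em Bene\v s network}~\cite{Ben64} with $k$ inputs and $k$ outputs is an explicitly constructible directed acyclic graph of size $O(k\log(2k))$, in which any one-to-one assignment of some inputs to outputs is realized by node-disjoint paths.

\begin{lemma}\label{lem:benes}
From a biclique cover of $\Sc(G)$ of size $\Ot(n)$, we can construct in time $\Ot(n)$ a graph $G^*$ and a matching $M_0$ in it such that $\nu(G^*)=|M_0|+\nu(\Sc(G))$. Any maximum matching of $G^*$ yields a maximum matching of $\Sc(G)$ in time $\Ot(n)$.
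\end{lemma}

\begin{proof}
Begin with one vertex for each semicube. For each biclique, with sides $X$ and $Y$, take a Bene\v s network with $\max(|X|,|Y|)$ inputs and outputs. Replace each node $z$ by an edge $z^-z^+$, and each arc from $y$ to $z$ by an edge $y^+z^-$. Join each member of $X$ to $z^-$ for an input $z$ of its own, and each member of $Y$ to $z^+$ for an output $z$ of its own. This defines $G^*$. Let $M_0$ consist of the edges $z^-z^+$. Its unmatched vertices are exactly the semicubes.

Given a matching $M$ in $\Sc(G)$, assign each of its edges to a biclique containing it, and route the assigned edges through each network. This gives $|M|$ disjoint augmenting paths for $M_0$. So $\nu(G^*)\ge|M_0|+\nu(\Sc(G))$.

Conversely, for a matching $M^*$ in $G^*$, the symmetric difference of $M^*$ and $M_0$ contains at least $|M^*|-|M_0|$ disjoint augmenting paths for $M_0$. Each joins two semicubes and has its interior in a single network. It traverses all its edges $z^-z^+$ in the same direction, so its ends lie on opposite sides of the corresponding biclique. These pairs of ends form a matching in $\Sc(G)$, and they can be read off in time linear in the size of $G^*$.
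\end{proof}

\section{The Main Result}

A table of lattice coordinates has $nd$ entries, which may be quadratic in $n$. We therefore describe a lattice embedding by giving, for every edge, the axis to which it is parallel and its direction along that axis. This determines the embedding up to translation. The table can be produced from it in additional time $O(nd)$ by traversing a spanning tree.

\begin{theorem}\label{thm:reduce}
The semicube graph of an $n$-vertex partial cube $G$ has a biclique cover of size $\Ot(n)$. Given only the adjacency lists of $G$, we can construct in time $\Ot(n)$ a graph $G^*$ and an integer $k$ with the following properties, which hold with high probability. The lattice dimension of $G$ is $k-\nu(G^*)$, and any maximum matching of $G^*$ can be converted in time $\Ot(n)$ into a lattice embedding of $G$ of that dimension.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:label} and~\ref{lem:cover} produce a biclique cover in expected time $\Ot(n)$, so a cover of size $\Ot(n)$ exists. Stop the computation if it exceeds twice its expected time bound, and try again, up to $O(\log n)$ times. With high probability some attempt finishes and no comparison of stored vectors is in error. Now apply Lemma~\ref{lem:benes} and put $k=\tau+|M_0|$. The formula for the dimension follows from Lemma~\ref{lem:epp}.

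A maximum matching of $G^*$ gives one of $\Sc(G)$, from which we form the paths of Lemma~\ref{lem:epp}. The two semicubes of each coordinate $a$ are consecutive on one path, say the $i$th. Each $a$-edge is then parallel to the $i$th axis, and $\lambda_i$ increases along it from the earlier semicube to the later one.
\end{proof}

\begin{theorem}\label{thm:main}
Given the adjacency lists of an $n$-vertex partial cube $G$, we can compute its lattice dimension $d$ and an isometric embedding of $G$ into $\Z^d$ in time $n^{1+o(1)}$, with high probability.
\end{theorem}

\begin{proof}
By~\cite[Theorem~1.1]{OAI26}, there is a randomized algorithm that, on a simple graph with $p$ vertices and edges in total, always halts within $p^{1+o(1)}$ steps and outputs a maximum matching with probability at least $2/3$. Run it $O(\log n)$ times on the graph $G^*$ of Theorem~\ref{thm:reduce}, keep the largest valid matching, and convert it into an embedding.
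\end{proof}

Only this last proof depends on the preprint~\cite{OAI26}. Applying the algorithm of Micali and Vazirani~\cite{MV80} to $G^*$ instead gives total time $\Ot(n^{3/2})$.

\section{Conclusions}

A minimum-dimensional lattice embedding of a partial cube can be found in almost the time needed to read the graph. By Theorem~\ref{thm:reduce}, a near-linear matching algorithm would improve the bound to $\Ot(n)$. Conversely, such an improvement would have consequences for matching. Given a graph $H$ on $N$ vertices, its independent sets of size at most two form a partial cube with $O(N^2)$ vertices, whose semicube graph is $H$ together with $N$ isolated vertices. An $\Ot(n)$ algorithm for lattice dimension would thus compute $\nu(H)$ in time $N^2\log^{O(1)}N$.

Like the algorithmic theorem of~\cite{Epp05}, ours assumes that the input is a partial cube. Lemma~\ref{lem:label} finds the hypercube embedding but does not certify it. For an arbitrary input graph one must first run the $O(n^2)$ recognition algorithm of~\cite{Epp11}, and we do not know whether recognition is also possible in almost-linear time. We also leave open whether our reduction can be made deterministic. We have not tried to minimize its logarithmic factors.

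\raggedright
\end{document}
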